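\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\s{\mathfrak s}
\newcommand\Kmin{K_{\min}}
\newcommand\Xmin{X_{\min}}
\newcommand\SW{\mathrm{SW}}
\newcommand\ip[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Almost complex structures of K\"ahler surfaces]
{The almost complex structure of a K\"ahler surface as a $C^\infty$ invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a K\"ahler surface of non-negative Kodaira dimension, the oriented smooth
manifold determines the canonical class up to sign and reflections in
$(-1)$-curves. We show that it determines the homotopy class of the almost
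complex structure in the same sense, up to an ambiguity in the finite group
$2\cdot\mathrm{Tors}\,H_1$. The conclusion holds for every symplectic form on
the surface, whatever its cohomology class. The proof uses monopole equations on
long cyclic covers, perturbed by one symplectic form on part of the cover and by
another on the rest.
\end{abstract}

\maketitle

Let $X$ be a compact K\"ahler surface of non-negative Kodaira dimension, with
complex structure $J$. Smoothly $X=\Xmin\# k\overline{\mathbb P}{}^2$. There are
disjoint $(-1)$-spheres $E_1,\dots,E_k$ with $K_X=\Kmin+\sum E_i$, and the
reflection in $E_i$ is realised by a diffeomorphism $R_i$. Brussee
\cite[Theorem 1]{Br} and Friedman and Morgan \cite{FM} proved that $\pm\Kmin$
and the classes $\pm E_i$ depend only on the oriented smooth manifold.

The canonical class, or more precisely the $\mathrm{Spin}^c$ structure $\s_J$, is
only the first of three invariants of the homotopy class of $J$. Two almost
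complex structures with the same $\mathrm{Spin}^c$ structure have a
\emph{secondary difference} in
$$
 H^3(X,\Z)\big/\,c_1\cup H^1(X,\Z),
$$
a group which can be infinite. If this difference vanishes, they are homotopic
exactly when they induce the same \emph{homology orientation}, that is, the same
orientation of $H^0\oplus H^1\oplus H^+$. We extend the invariance of the
canonical class to these finer data. Let $T$ be the torsion subgroup of
$H_1(X,\Z)=H^3(X,\Z)$, and let $J_\omega$ denote an almost complex structure
compatible with a symplectic form $\omega$. All structures are assumed to induce
the given orientation.

\begin{Theorem}\label{main}
Let $X$ be a K\"ahler surface of non-negative Kodaira dimension, and let $\omega$
be any symplectic form on the underlying oriented manifold. After replacing
$\omega$ by $\pm R^*\omega$, where $R$ is a product of some of the $R_i$,
\begin{enumerate}
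\item $J_\omega$ and $J$ have the same $\mathrm{Spin}^c$ structure and the same
homology orientation,
\item their secondary difference is represented by an element of $2T$.
\end{enumerate}
Thus at most $2^{k+1}|2T|$ homotopy classes of almost complex structures on $X$
come from symplectic forms. If $2T=0$, then $J_\omega$ is homotopic to $J$.
\end{Theorem}

\begin{Corollary}\label{diffeo}
Let $f\colon X'\to X$ be an oriented diffeomorphism of minimal K\"ahler surfaces
of non-negative Kodaira dimension. If $2T=0$, then $f_*J'$ is homotopic to $J$
or to $-J$.
\end{Corollary}

\begin{Corollary}\label{planes}
Let $\omega$ be normalised as in Theorem~\ref{main}, with no assumption on $T$.
On every closed oriented hypersurface $Y\subset X$, the plane fields $TY\cap JTY$
and $TY\cap J_\omega TY$ are homotopic.
\end{Corollary}

\begin{Corollary}\label{examples}
Let $X$ be a torus, or a minimal elliptic surface with $\chi(\mathcal O_X)>0$ and
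no multiple fibres over a curve of positive genus, or a product of curves of
genera $g,h\ge2$. Then every $J_\omega$ is homotopic to $\pm J$. The number of
homotopy classes with the $\mathrm{Spin}^c$ structure and the homology
orientation of $J$ is infinite in the first two cases, and is
$(2h-2)^{2g}(2g-2)^{2h}$ in the third.
\end{Corollary}

Theorem~\ref{main} is deduced from a comparison theorem which does not need a
complex structure.

\begin{Theorem}\label{compare}
Let $\omega_0,\omega_1$ be symplectic forms on a closed connected oriented
$4$-manifold $X$, with isomorphic $\mathrm{Spin}^c$ structures, and with
$[\omega_0]\cdot[\omega_1]>0$ if $b_+=1$. Suppose that the Poincar\'e dual of
$[\omega_1]-[\omega_0]$ lifts to a real homology class on every connected
infinite cyclic cover of $X$. Then $J_{\omega_0}$ and $J_{\omega_1}$ have the same
homology orientation, and their secondary difference is represented by an element
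of $2T$.
\end{Theorem}

The lifting hypothesis is empty if $b_1=0$. It also holds if
$[\omega_1]-[\omega_0]$ is dual to a real combination of spherical classes, which
is the case we need.

The idea of the proof is as follows. On a cyclic cover of large degree we pass
from Taubes' equations for $\omega_0$ to those for $\omega_1$, by letting a region
where $\omega_1$ is used grow until it fills the cover. The energy stays bounded
independently of the degree, so every solution is close to a canonical one over
long stretches. On such a stretch the spinor has a degree along a hypersurface. A
dimension count shows that this degree is conserved, and comparing the two ends
of the deformation gives the secondary difference modulo torsion.

The closest earlier work concerns the homology orientation. Donaldson \cite{D}
used it to distinguish homotopy classes of almost complex structures on the K3
surface. Connolly, L\^e and Ono \cite{CLO} showed that half of all homotopy
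classes contain no K\"ahler structure, and proved a symplectic analogue. Part (1)
of Theorem~\ref{main} is a routine consequence of such arguments and of
\cite{Br,T1,T2,Li}; compare \cite{LL} and the survey \cite{Sa}. The new content is
part (2). The basic estimate is due to Taubes \cite{T1,T2}, and the Fredholm
theory on open manifolds is modelled on Kronheimer and Mrowka \cite{KM}. Homotopy
cannot be replaced by isotopy of symplectic forms, even for cohomologous forms of
K\"ahler type on the torus \cite{Tor}.

One would like to remove the group $2T$ altogether. I have not been able to do so,
and I know no example in which the ambiguity occurs. The method detects a class in
$H_1$ through homomorphisms to $\Z$ and to $\Z/2$, and $2T$ is exactly what these
miss.

\section{Preparation}

We begin with the homotopy classification and the corollaries.

Let $W=W^+\oplus W^-$ be a $\mathrm{Spin}^c$ structure with Clifford
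multiplication $\rho$, and put $c_1=c_1(W^+)$. When the metric varies we keep $W$
fixed and compose $\rho$ with the positive isometry between the metrics. A unit
section $\Phi$ of $W^+$ determines an almost complex structure for which
$W^+=\Lambda^{00}\oplus\Lambda^{02}$ and $\Phi=1$. Homotopy classes of almost
complex structures with $\mathrm{Spin}^c$ structure $W$ correspond to homotopy
classes of unit spinors, modulo maps $u\colon X\to U(1)$.

For nowhere zero spinors, let $\delta(\Phi,\Phi')\in H_1(X,\Z)=H^3(X,\Z)$ be the
class of the zero set of a generic path of sections from $\Phi$ to $\Phi'$. It is
additive, and it represents the secondary difference. Computing $c_2$ of $W^+$
twisted by the line bundle on $X\times S^1$ with clutching function $u$ gives
\begin{equation}\label{gauge}
 \delta(\Phi,u\Phi)=\pm\, c_1\cup[u],
\end{equation}
with a universal sign. A unit spinor also gives real isomorphisms
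\begin{equation}\label{frame}
\begin{aligned}
 i\Lambda^1&\to W^-,& a&\mapsto\rho(a)\Phi,\\
 i(\Lambda^0\oplus\Lambda^+)&\to W^+,& (f,\nu)&\mapsto(f+\rho(\nu))\Phi .
\end{aligned}
\end{equation}
They turn $d^*+d^+$ into the Dirac operator $D^-$, up to terms of order zero. As
$D^-$ is complex linear, this defines the homology orientation $o(\Phi)$. It
depends only on the homotopy class of the almost complex structure.

\begin{Lemma}\label{classify}
\textup{(i)} Two unit spinors are homotopic if and only if $\delta(\Phi,\Phi')=0$
and $o(\Phi)=o(\Phi')$. For given $\Phi$, all values of
$(\delta(\Phi,\Phi'),o(\Phi'))$ occur.

\textup{(ii)} If $p$ is the double cover defined by $0\ne a\in H^1(X,\Z/2)$, then
$$o(p^*\Phi')=(-1)^{a(\delta(\Phi,\Phi'))}\,o(p^*\Phi).$$
\end{Lemma}

\begin{proof}
Let $\gamma$ be an embedded loop. After a homotopy, the almost complex structure
is constant on a tubular neighbourhood $U=S^1\times B^3$. An $S^1$-invariant
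structure on $U$ is given by the unit vector field $v=J\partial_\theta$ on $B^3$.
Change $v$ inside $B^3$ by a map of Hopf invariant $\pm1$. This multiplies $\Phi$
by a map $(B^3,\partial B^3)\to(SU(2),1)$ of degree $\pm1$, and we choose the sign
which gives $\delta=[\gamma]$. Call this the modification along $\gamma$.

We claim that it reverses $o$. The two sets of isomorphisms \eqref{frame} differ
by a real automorphism of the symbol of $D^-$ which is the identity outside $U$.
Clutching with it gives a family of real operators over the circle, and the change
in $o$ is $w_1$ of the index of this family. By excision for the real families
index \cite{AS}, it depends only on the data over $U$.

So we may compute on $S^1\times S^3$. There a left invariant and a right invariant
field on $S^3$ differ by Hopf invariant $\pm1$. The corresponding almost complex
structures are exchanged by the oriented diffeomorphism
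$(\theta,q)\mapsto(-\theta,q^{-1})$, which has determinant $-1$ on
$H^0\oplus H^1\oplus H^+$. This proves the claim, for both signs.

Since $\pi_3(S^3)=\Z$ and $\pi_4(S^3)=\Z/2$, obstruction theory allows at most two
homotopy classes with given $\delta$. Modification along a small loop keeps
$\delta$ and reverses $o$. This gives (i), and shows that up to homotopy $\Phi'$
arises from $\Phi$ by modifications along disjoint loops. A modification along
$\gamma$ pulls back to modifications along the components of $p^{-1}(\gamma)$.
There is one component if $a(\gamma)\neq0$ and there are two otherwise, which
gives (ii).
\end{proof}

In particular the last two sentences of Theorem~\ref{main} follow from (1) and (2).

\begin{proof}[Proof of the corollaries]
For Corollary~\ref{diffeo}, apply Theorem~\ref{main} to the image of a K\"ahler
form of $X'$.

For Corollary~\ref{planes}, choose the two spinors so that $\delta$ is torsion.
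The only obstruction to a homotopy between them over a component of $Y$ is the
value of $\delta$ on that component, which is zero.

In Corollary~\ref{examples} the group $H_1$ is torsion free, so
Theorem~\ref{main} gives the first statement. By Lemma~\ref{classify}, the number
in question is the order of $H^3/c_1\cup H^1$. For the torus $c_1=0$. For the
elliptic surface, $c_1$ and $H^1\ne0$ come from the base, so $c_1\cup H^1=0$. For
the product, cup product with $c_1$ is multiplication by $2-2h$ on one summand
$\Z^{2g}$ of $H^1$, and by $2-2g$ on the other.
\end{proof}

\section{The monopole equations of a symplectic form}

We regard a $\mathrm{Spin}^c$ connection $A$ as being determined by the metric and
a connection on $\det W^+$. We write $F_A$ for half the curvature of the latter, so
that $F_{A+a}=F_A+da$. Let $V$ be the bundle of traceless hermitian endomorphisms
of $W^+$. It does not change if $W$ is twisted by a line bundle. Put
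$\sigma(\Phi)=\Phi\Phi^*-\frac12|\Phi|^2\in V$.

By \emph{data} we mean a pair $P=(g,q)$ of a metric and a smooth fibre preserving
map $q\colon V\to V$, such that $q-\mathrm{id}$ is bounded with all its
derivatives. The equations are
$$
 D_A\Phi=0,\qquad \rho(F_A^+)=q(\sigma(\Phi)).
$$
Since $q-\mathrm{id}$ is bounded, the Weitzenb\"ock formula bounds $|\Phi|$ on a
closed manifold, and compactness holds as usual. The linearisation, with Coulomb
gauge fixing, is
$$
 L(a,\phi)=\bigl(d^*a-i\Im\ip{\phi,\Phi},\
 \rho(d^+a)-dq\,d\sigma(\phi),\ D_A\phi+\rho(a)\Phi\bigr).
$$

Let $\omega_0$ be symplectic, with compatible metric $g_0$ and canonical unit
spinor $\Phi_0$, and put $\sigma_0=\sigma(\Phi_0)$. There is a unique $A_0$ such
that $N=\nabla_{A_0}\Phi_0$ is orthogonal to $\Phi_0$, and it satisfies
$D_{A_0}\Phi_0=0$ \cite{T1}. Fix a small universal constant $\epsilon$. After
multiplying $\omega_0$ and $g_0$ by a large number we have $|N|\le\epsilon$.
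\emph{Taubes data} are $P_0=(g_0,q_0)$, where
$$
 q_0(v)=v-\sigma_0+\rho(F_{A_0}^+)+h(v).
$$
Here $h$ vanishes to infinite order along the graph of $\sigma_0$, and
$|h(v)|\le\epsilon\min(1,|v-\sigma_0|)$. Taubes takes $h=0$; we need $h$ for
transversality. We call $(A_0,\Phi_0)$ the \emph{canonical solution}.

Consider a solution on $W\otimes E$, over an open subset of a cover of $X$. Write
$A=A_0\otimes a$ and $\Phi=\alpha\Phi_0+\beta$ with $\beta\perp\Phi_0$. Put
$w=|\alpha|^2-1$ and $e=w^2+|\beta|^2$. The following is a local form of Taubes'
estimate.

\begin{Lemma}\label{energy}
For every compactly supported function $\zeta\ge0$,
$$
 \int\zeta\bigl(\tfrac12|\nabla_a\alpha|^2+\tfrac14e\bigr)
 \le\int\zeta\, iF_a\wedge\omega_0+C\int|d\zeta|\,|\nabla_a\alpha|\,|\Phi| .
$$
\end{Lemma}

\begin{proof}
Put $G=\rho(F_a^+)=\sigma(\Phi)-\sigma_0+h$. Since $D_{A_0}\Phi_0=0$, we have
$$
 D_A(\alpha\Phi_0)=\rho(\nabla_a\alpha)\Phi_0,\qquad
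 D_A^2(\alpha\Phi_0)=(\nabla_a^*\nabla_a\alpha)\Phi_0+\alpha G\Phi_0
   -2\sum_j(\nabla_{a,j}\alpha)N_j .
$$
The Dirac equation gives $\int\ip{D_A(\zeta D_A(\alpha\Phi_0)),\Phi}=0$. Hence
$$
 \int\zeta\bigl(|\nabla_a\alpha|^2+\Re\ip{\alpha G\Phi_0,\Phi}\bigr)
 \le2\epsilon\int\zeta|\nabla_a\alpha||\beta|+C\int|d\zeta||\nabla_a\alpha||\Phi|.
$$
From $(\sigma(\Phi)-\sigma_0)\Phi_0=\frac12(w-|\beta|^2)\Phi_0+\bar\alpha\beta$ we
obtain
$$
 \Re\ip{\alpha G\Phi_0,\Phi}-\ip{G\Phi_0,\Phi_0}
 \ge\tfrac12w^2+\tfrac12(1+|\alpha|^2)|\beta|^2-|h|\,(|w|+|\alpha||\beta|).
$$
Finally $|h|\le C\epsilon(|w|+|\beta|)$, and
$-\ip{G\Phi_0,\Phi_0}\,\mathrm{vol}=iF_a\wedge\omega_0$. For small $\epsilon$ the
error terms are absorbed.
\end{proof}

At the canonical solution, use \eqref{frame} and put $\psi=\rho(a)\Phi_0$. Since
$d\sigma(\phi)\Phi_0=\phi-i\Im\ip{\phi,\Phi_0}\Phi_0$, the linearisation becomes
\begin{equation}\label{model}
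 L(\psi,\phi)=(D^-\psi-\phi,\ D^+\phi+\psi)+O(\epsilon|\psi|).
\end{equation}
The main term has squared $L^2$ norm
$\|D^-\psi\|^2+\|D^+\phi\|^2+\|\psi\|^2+\|\phi\|^2$, and its adjoint has the same
form. So $L$ is invertible on every cover of $X$, finite or not. It is joined
through invertible operators to the main term, which is complex linear.

Write $\SW$ for the Seiberg--Witten invariant. If $b_+=1$, we take the chamber of
the large Taubes perturbations, which depends only on the component of the
positive cone containing $[\omega_0]$. Lemma~\ref{energy} with $\zeta=1$, together
with \eqref{model}, gives Taubes' theorem \cite{T1,T2} in the following form.

\begin{itemize}
\item[(T)] On $X$ or a finite cover, $P_0$ has a solution on $W\otimes E$ only if
$c_1(E)\cdot[\omega_0]\ge0$. If equality holds, then $E$ is trivial and the
solution is the canonical one. That solution is regular, and $\SW(W)=1$ for the
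homology orientation $o(\Phi_0)$.
\end{itemize}

Until Section~\ref{kahler} we are in the situation of Theorem~\ref{compare}. We
rescale both forms by the same factor and choose an isomorphism of their
$\mathrm{Spin}^c$ structures. We then have Taubes data $P_i$ and canonical
solutions $(A_i,\Phi_i)$, $i=0,1$, on one bundle $W$. Put
$\sigma_i=\sigma(\Phi_i)$ and $\delta=\delta(\Phi_0,\Phi_1)$.

\begin{Proposition}\label{even}
We have $o(\Phi_0)=o(\Phi_1)$ and $\delta\in2H_1(X,\Z)$.
\end{Proposition}

\begin{proof}
Both $P_0$ and $P_1$ compute $\SW(W)$, so (T) gives $o(\Phi_0)=o(\Phi_1)$. The same
argument applies on each connected double cover. By Lemma~\ref{classify}(ii),
every homomorphism $H_1(X,\Z)\to\Z/2$ vanishes on $\delta$.
\end{proof}

\section{Monopoles on an infinite cyclic cover}

Fix a primitive class $\xi\in H^1(X,\Z)$. Represent it by a map $X\to\R/\Z$ with a
connected regular fibre $Y$ over $0$. Let $X_\infty$ be the corresponding cover,
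$\tau\colon X_\infty\to\R$ the lifted map, and $t$ the deck transformation with
$\tau\circ t=\tau+1$. For $j\in\Z$, the hypersurface $Y_j=\{\tau=j\}$ and the
\emph{block} $B_j=\{j\le\tau\le j+1\}$ are connected.

Consider data on $X_\infty$ which agree on each end with $P_0$ or with $P_1$. Call
a solution on some $W\otimes E$ \emph{tame} if $\Phi$ and $F_A$ are bounded with
all covariant derivatives, and $\sigma(\Phi)-\sigma_i$ is square integrable on
each end of type $i$. Then $\sigma(\Phi)-\sigma_i$ tends to zero there. So $\Phi$
has compact zero set, and we write $d(\Phi)$ for its algebraic number of zeros.

\begin{Lemma}\label{unique}
\textup{(i)} Let $(A,\Phi)$ and $(A',\Phi')$ solve the same equations on a
connected open set on which $\Phi$ has no zeros. If $\sigma(\Phi)=\sigma(\Phi')$
on a non-empty open subset, then this holds everywhere.

\textup{(ii)} In a suitable gauge on each end, a tame solution differs from the
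canonical one by a section which is in $L^2_l$ for all $l$.
\end{Lemma}

\begin{proof}
Where $\ip{\Phi',\Phi}\neq0$, choose the gauge in which it is positive. Put
$\phi=\Phi'-\Phi$ and $a=A'-A$. Write $\mathrm{lin}$ for any real linear expression
in $\phi$ and $\nabla_A\phi$ with smooth coefficients. The Dirac equations give
$D_A\phi=-\rho(a)\Phi'$, so $a=\mathrm{lin}$. The curvature equations give
$d^+a=\mathrm{lin}$. Applying $D_A$ once more, we find
$$
 \nabla_A^*\nabla_A\phi=-(d^*a)\Phi'+\mathrm{lin}.
$$
Differentiating $\Im\ip{\phi,\Phi}=0$ twice gives
$\Im\ip{\nabla_A^*\nabla_A\phi,\Phi}=\mathrm{lin}$. As $d^*a$ is imaginary and
$\ip{\Phi',\Phi}>0$, it follows that $d^*a=\mathrm{lin}$. Therefore
\begin{equation}\label{laplace}
 \nabla_A^*\nabla_A\phi=\mathrm{lin}.
\end{equation}

For (i), this gauge is available near each point in the closure of the interior of
the set $\{\sigma(\Phi)=\sigma(\Phi')\}$, and $\phi=0$ on that set. By Aronszajn's
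unique continuation theorem \cite{Ar}, the interior is closed.

For (ii), compare the tame solution with the canonical one far out on an end.
There $\phi\in L^2$, and the coefficients in \eqref{laplace} and in
$a=\mathrm{lin}$ are bounded with all derivatives. Now sum the interior elliptic
estimates over the blocks.
\end{proof}

There are countably many line bundles $E$ with a trivialisation outside a compact
set, since they are classified by $H^2_c(X_\infty,\Z)$. For each of them, consider
the configurations which differ from the canonical ones on the ends by $L^2_4$
sections. The gauge transformations $u$ with $u-1\in L^2_5$ act freely. There are
Coulomb slices, because $d^*d+|\Phi|^2$ is invertible. As in \cite[\S3]{KM}, the
quotient is a separable Hilbert manifold, and the equations define a smooth
section of a Hilbert bundle. By Lemma~\ref{unique}(ii) and elliptic regularity,
its zeros are the tame solutions.

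\begin{Lemma}\label{index}
At a tame solution, $L$ is Fredholm of index $d(\Phi)$.
\end{Lemma}

\begin{proof}
On each end $L$ converges to the invertible operator \eqref{model}, so it is
Fredholm. The index is computed by excision, as in \cite[\S3]{KM}.

We may replace $dq$ by the identity, and the solution by a configuration which is
canonical on the ends and has $|\Phi|=1$ outside a ball. Then replace $\Phi$ by
$s\Phi$, with $s\ge1$. Outside the ball, the operator has the form
$(D^-\psi-s\phi,\ D^+\phi+s\psi)$, up to a term which is bounded independently of
$s$ and is $O(\epsilon)$ on the ends. So it stays Fredholm, and for large $s$ it
and its adjoint are bounded below by $s/2$ outside the ball.

By excision, the index is therefore a universal function of the degree of $\Phi$
on the boundary of the ball, which is $d(\Phi)$. The same function gives the index
on closed manifolds. There the index equals $c_2(W^+)$, and this takes every
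integer value on connected sums of copies of $S^1\times S^3$ and $S^2\times S^2$.
\end{proof}

The perturbation $h$ has to be periodic, and this is why we let it depend on
$\sigma(\Phi)$.

\begin{Proposition}\label{pure}
For $i=0,1$ one can choose the term $h$ in $P_i$ so that the data $P_i$ on
$X_\infty$ have no tame solution with $d(\Phi)<0$.
\end{Proposition}

\begin{proof}
Let $V^\circ$ be the total space of $V$ over $X$, minus the graph of $\sigma_i$.
Take countably many non-negative bump functions on $V^\circ$, whose supports give
a basis of neighbourhoods at every point. Multiply each by the members of a local
frame of $V$, to get a sequence $h^1,h^2,\dots$. We let $h=\sum c_lh^l$ range over
a small ball in the Banach space with norm $\sum|c_l|\,\|h^l\|_{C^l}$.

By the Sard--Smale theorem and Lemma~\ref{index}, it suffices to show that the
linearisation in $(A,\Phi,h)$ is onto at each non-canonical tame solution. Regard
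$\sigma=\sigma(\Phi)$ as a map from $X_\infty$ to the total space of $V$ over $X$.
Choose a connected end $U=\{\tau>j\}$ on which $\Phi$ has no zeros.

By Lemma~\ref{unique}(i), the set $\{\sigma=\sigma_i\}$ has empty interior. For
$l\ne0$ the set $\{\sigma\circ t^l=\sigma\}$ has no interior in $U$. Indeed,
otherwise the same lemma makes $\sigma$ periodic on $U$, and then
$\sigma=\sigma_i$ on $U$, because the difference tends to zero. By Baire's
theorem, a dense set of points $z\in U$ satisfies
$$
 \sigma(z)\in V^\circ,\qquad\sigma^{-1}(\sigma(z))=\{z\}.
$$
The map $\sigma$ is proper over $V^\circ$. So small neighbourhoods of $\sigma(z)$
pull back to small neighbourhoods of such a point $z$.

Let $(\nu,\psi)$ be a section of $V\oplus(W^-\otimes E)$ which annihilates the
image of the linearisation. Then $(0,\nu,\psi)$ lies in the kernel of $L^*$, so it
is smooth. Varying $h$ gives $\int\ip{\nu,h^l(\sigma)}=0$ for all $l$. Hence
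$\nu(z)=0$ at the points just found, and so $\nu=0$ on $U$. Varying $A$ on $U$
gives $\Re\ip{\rho(a)\Phi,\psi}=0$ for all $a$, so $\psi=0$ on $U$. As $L^*$ is of
Dirac type, unique continuation gives $(\nu,\psi)=0$.
\end{proof}

We fix such $P_0$ and $P_1$, and interpolate between them. For a function $\kappa$
with values in $[0,1]$ and a section $\mu$ of $V$, put
$$
 P(\kappa,\mu)=\bigl((1-\kappa)g_0+\kappa g_1,\ (1-\kappa)q_0+\kappa q_1+\mu\bigr).
$$
Choose a smooth function $\chi$ on $\R$ which is $0$ on $(-\infty,0]$, is $1$ on
$[1,\infty)$, and has $\chi'>0$ on $(0,1)$. Put $\chi_y=\chi(\tau-y)$ and
$b_y=\chi'(\tau-y)$. Given sections $\eta,\eta'$ of $V$ over $X$, consider the
following data on $X_\infty$:
\begin{equation}\label{models}
\begin{aligned}
 &P(\chi_0,\ b_0\eta),\\
 &P(1-\chi_y,\ b_y\eta'),&& y\in\R,\\
 &P\bigl(\chi_0-\chi_y,\ \chi(y)(b_0\eta+b_y\eta')\bigr),&& y>0,\\
 &P\bigl(1+\chi_0-\chi_y,\ \chi(-y)(b_0\eta+b_y\eta')\bigr),&& y<0 .
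\end{aligned}
\end{equation}

\begin{Proposition}\label{walls}
For generic $(\eta,\eta')$, none of the data \eqref{models} has a tame solution
with $d(\Phi)\le-2$.
\end{Proposition}

\begin{proof}
Let $\eta,\eta'$ range over a separable Banach space which is dense in the smooth
sections. The open set $\{b_y>0\}$ maps injectively to $X$. So if $(\nu,\psi)$
annihilates the linearisation in $(A,\Phi,\eta,\eta')$, then $\nu$ vanishes on an
open set. The harmonic spinor $\Phi$ is non-zero on a dense set, and we conclude
as before that $(\nu,\psi)=0$. For generic $(\eta,\eta')$ the moduli spaces, with
$y$ as a parameter, are thus manifolds of dimension at most $d(\Phi)+1$.
\end{proof}

\section{Comparison of two symplectic forms}

Fix $\eta,\eta'$ as in Proposition~\ref{walls}, and let $X_n=X_\infty/t^n$. For
$x\le y\le x+n$ define data $P_{x,y}=P(\kappa,\mu)$ on $X_n$ by
\begin{align*}
 \kappa&=\sum_{l\in\Z}(\chi_{x+ln}-\chi_{y+ln}),\\
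 \mu&=\chi(y-x)\,\chi(n+x-y)\sum_{l\in\Z}(b_{x+ln}\,\eta+b_{y+ln}\,\eta').
\end{align*}
Then $P_{x,x}=P_0$, $P_{x,x+n}=P_1$ and $t^*P_{x,y}=P_{x-1,y-1}$. The
\emph{walls} are the sets where $\tau$ lies in $[x,x+1]$ or in $[y,y+1]$ modulo
$n$. Away from the walls, the data are locally $P_0$ or $P_1$. Put
$\sigma_\kappa=(1-\kappa)\sigma_0+\kappa\sigma_1$. In this section, solutions on
$X_n$ live on the pullback of $W$.

\begin{Proposition}\label{bounds}
For solutions of $P_{x,y}$ on $X_n$, the fields $\Phi$ and $F_A$ and their
covariant derivatives are bounded pointwise, and
$\int_{X_n}|\sigma(\Phi)-\sigma_\kappa|^2$ is bounded. The bounds are independent
of $n,x,y$.
\end{Proposition}

\begin{proof}
The data are uniformly bounded on each block. The Weitzenb\"ock formula therefore
bounds $|\Phi|$ and $|F_A^+|$ pointwise, and bounds the $L^2$ norm of
$\nabla_A\Phi$ on each block.

By the lifting hypothesis, there is a closed compactly supported $2$-form $\theta$
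on $X_\infty$ whose pushforward to $X$ is cohomologous to $\omega_1-\omega_0$.
Every exact form on $X$ is the pushforward of the differential of a compactly
supported form. So we may assume that $\sum_jt^j_*\theta=\omega_1-\omega_0$. Then
$$
 \Omega=\omega_0+\sum_{j\in\Z\cap([x,y)+n\Z)}t^j_*\theta
$$
is a closed form on $X_n$.

Let $\zeta$ be a cut-off function with bounded derivative, which vanishes near the
walls and equals $1$ at $\tau$-distance at least $1$ from them. Put
$\zeta_0=(1-\kappa)\zeta$ and $\zeta_1=\kappa\zeta$. The form
$\zeta_0\omega_0+\zeta_1\omega_1-\Omega$ is bounded, and it is supported within a
bounded distance of the walls.

Let $F=F_A-F_{(1-\kappa)A_0+\kappa A_1}$. This is an exact form on $X_n$, and it
equals $F_A-F_{A_i}$ on the support of $\zeta_i$. Let $e_i$ be the density $e$
formed with $\Phi_i$, and put $\mathcal E=\int(\zeta_0e_0+\zeta_1e_1)$.
Lemma~\ref{energy} and $\int F\wedge\Omega=0$ give
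$$
 \mathcal E\le4\int iF\wedge(\zeta_0\omega_0+\zeta_1\omega_1-\Omega)+C
 \le C\|F\|_{L^2}+C .
$$
On the other hand, exactness and the curvature equation give
$$
 \|F\|_{L^2}^2=2\|F^+\|_{L^2}^2\le C(\mathcal E+1).
$$
So $\mathcal E$ and $\|F\|_{L^2}$ are bounded. This bounds the integral in the
statement. The pointwise bounds follow by the usual bootstrapping in a local
Coulomb gauge.
\end{proof}

Call a block \emph{good} for a solution if it is disjoint from the walls and
$|\sigma(\Phi)-\sigma_\kappa|<\frac14$ on it, in the operator norm. Call it
\emph{bad} otherwise. By Proposition~\ref{bounds}, the number of bad blocks in
$X_n$ is uniformly bounded. In particular, for large $n$ no $P_{x,y}$ has a
reducible solution.

On a good block $B_j$ with data $P_i$ we have $\ip{\Phi,\Phi_i}\neq0$. So $\Phi$ is
homotopic over $Y_j$, through nowhere zero sections, to $u\Phi_i$ for some
$u\colon Y_j\to U(1)$. Let $\deg_j\Phi\in\Z$ be the obstruction $\delta(\Phi_0,\Phi)$
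over $Y_j$. With the sign of \eqref{gauge},
\begin{equation}\label{degree}
 \deg_j\Phi=\xi\bigl(\delta(\Phi_0,\Phi_i)\bigr)+\lambda(u),\qquad
 \lambda(u)=\pm\ip{c_1\cup[u],[Y_j]} .
\end{equation}
This number is even. For the first term this is Proposition~\ref{even}, and for
the second it follows from $c_1|_Y\equiv w_2(Y)=0$ modulo $2$.

Lift the solution to $X_\infty$. We fix the sign convention for $\delta$ so that,
for good blocks with $j<j'$, the algebraic number of zeros of $\Phi$ between $Y_j$
and $Y_{j'}$ is $\deg_{j'}\Phi-\deg_j\Phi$. Call $j$ an \emph{$m$-cut} if $B_l$ is
good whenever $|l-j|\le m$.

\begin{Proposition}\label{cuts}
There is an $m$ such that, for all $n$, all $y\in[0,n]$ and every solution of
$P_{0,y}$ on $X_n$, the number $\deg_j\Phi$ is the same for all $m$-cuts $j$.
\end{Proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $m\to\infty$, and hence
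$n\to\infty$. As $\deg_j\Phi$ is $n$-periodic, each has $m$-cuts $j<j'<j+n$ with
$\deg_{j'}\Phi<\deg_j\Phi$.

The number of bad blocks between $j$ and $j'$ is bounded. After passing to a
subsequence, they form a fixed number of clusters of bounded diameter, whose
mutual distances tend to infinity. All zeros of $\Phi$ between $Y_j$ and $Y_{j'}$
lie in these clusters. The number of zeros in a cluster is a difference of two
numbers \eqref{degree}, so it is even. As the total is negative, the number of
zeros in some cluster is at most $-2$.

Move that cluster into a fixed compact set by a power of $t$. If it meets the wall
belonging to $x=0$, put that wall at $0\le\tau\le1$. Along a subsequence the data
converge on compact sets to $P_0$, to $P_1$, or to one of the data \eqref{models}.
By Proposition~\ref{bounds} and a diagonal argument, the solutions converge modulo
gauge on compact sets to a tame solution on some $W\otimes E$.

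Outside the cluster the limit satisfies $|\sigma(\Phi)-\sigma_\kappa|\le\frac14$,
so it has no zeros there. Hence it has $d(\Phi)\le-2$. This contradicts
Proposition~\ref{pure} or Proposition~\ref{walls}.
\end{proof}

\begin{Proposition}\label{free}
There is a class $b\in H^1(X,\Z)$ with $\xi(\delta)=\ip{c_1\cup b\cup\xi,[X]}$.
\end{Proposition}

\begin{proof}
Fix $m$ as in Proposition~\ref{cuts}. Take $n$ so large that every solution of
every $P_{x,y}$ has an $m$-cut. For solutions along the path
$\gamma\colon y\mapsto P_{0,y}$, let $\deg\Phi$ be the common value of
$\deg_j\Phi$ on the $m$-cuts. Being an $m$-cut is an open condition, so $\deg$ is
locally constant on the set of solutions $(y,A,\Phi)$. For gauge transformations
$u$ of $X_n$ we have
$$
 \deg(u\Phi)=\deg\Phi+\lambda(u),\qquad\deg\Phi_0=0,\qquad\deg\Phi_1=\xi(\delta).
$$
Let $\mathcal B^*$ be the space of irreducible configurations on $X_n$ modulo
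gauge, so that $\pi_1(\mathcal B^*)=H^1(X_n,\Z)$. Then $\deg$ is a section, over
the compact moduli space in $[0,n]\times\mathcal B^*$, of the covering defined by
$\lambda$. It extends to a neighbourhood of the moduli space.

Make a small generic perturbation of $\gamma$, fixing its end points. The moduli
space becomes a compact $1$-manifold inside that neighbourhood, and we orient it
using $o(\Phi_0)$. By (T), it consists of one arc joining the two canonical
solutions, and some circles. Lift the arc to a path from $(A_0,\Phi_0)$ to
$u_0\cdot(A_1,\Phi_1)$. Let $[u_1],\dots,[u_r]\in H^1(X_n,\Z)$ be the classes of the
circles, and put
$$
 w(\gamma)=[u_0]+[u_1]+\dots+[u_r].
$$
Since $\deg$ is constant along lifts, we have $\xi(\delta)+\lambda(u_0)=0$ and
$\lambda(u_l)=0$ for $l\ge1$. Thus
\begin{equation}\label{winding}
 \xi(\delta)=-\lambda(w(\gamma)).
\end{equation}

The class $w(\gamma)$ records the relative homology class of the moduli space in
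$\mathcal B^*$. By the usual cobordism argument, it is unchanged by homotopies of
$\gamma$ which fix the end points and avoid reducible solutions. The paths
$y\mapsto P_{x,x+y}$, for $-1\le x\le0$, are such a homotopy from $t^*\gamma$ to
$\gamma$. Moreover $t$ fixes both canonical solutions and preserves $o(\Phi_0)$.
Hence
$$
 t^*w(\gamma)=w(t^*\gamma)=w(\gamma).
$$
By the Wang sequence, a $t$-invariant class in $H^1(X_\infty,\Z)$ comes from $X$.
So $w(\gamma)$ agrees on $Y$ with a class in $H^1(X,\Z)$, and \eqref{winding} gives
the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
The lattice $H^3(X,\Z)/T$ is dual to $H^1(X,\Z)$. Choose a basis $\{v_l\}$ of it
such that the image of $c_1\cup H^1$ is spanned by multiples $d_lv_l$, with
$d_l\ge0$. Apply Proposition~\ref{free} to each member $\xi$ of the dual basis. It
shows that the $l$-th coordinate of $\delta$ lies in $d_l\Z$. So
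$\delta\in c_1\cup H^1+T$.

By \eqref{gauge}, we can change the isomorphism of $\mathrm{Spin}^c$ structures so
that $\delta\in T$. Proposition~\ref{even} holds for any choice of this
isomorphism. It gives $o(\Phi_0)=o(\Phi_1)$ and $\delta\in T\cap2H_1=2T$.
\end{proof}

\section{Symplectic forms on K\"ahler surfaces}\label{kahler}

Now let $X$ and $\omega$ be as in Theorem~\ref{main}. Let $\s_\omega$ and
$K_\omega$ be the $\mathrm{Spin}^c$ structure and the canonical class of $\omega$.
Besides the classification of surfaces \cite{BPV}, we use the following results.

\begin{enumerate}
\item[(a)] $X$ is not diffeomorphic to a rational or ruled surface. If $p_g>0$,
every Seiberg--Witten basic class equals $c\Kmin+\sum\pm E_i$ modulo torsion, with
$|c|\le1$ \cite[Corollary 4 and \S4]{Br}.
\item[(b)] In a closed symplectic $4$-manifold which is not rational or ruled,
every smooth $(-1)$-sphere is homologous up to sign to a symplectic one \cite{Li}.
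\item[(c)] If $b_+>1$, then $K_\omega$ is dual to an embedded symplectic surface,
possibly empty or disconnected \cite[Theorem 0.2]{T3}.
\item[(d)] If $C$ is a connected embedded symplectic surface with $C^2\ge0$, then
$\omega$ deforms, in any neighbourhood of $C$, through symplectic forms of class
$[\omega]+s[C]$, $s\ge0$ (inflation, \cite[Lemma 1.1]{Mc}).
\end{enumerate}

\begin{Lemma}\label{normalise}
After replacing $\omega$ by $\pm R^*\omega$ we have $\s_\omega\cong\s_J$. If
$p_g=0$, then $[\omega]$ lies in the same component of the positive cone as the
K\"ahler classes. If $p_g>0$ and $\Kmin$ is not torsion, then
$\Kmin\cdot[\omega]>0$.
\end{Lemma}

\begin{proof}
By (a), (b) and adjunction, we can reflect so that $K_\omega\cdot E_i=-1$ for all
$i$. This is preserved if we replace $\omega$ by $-(R_1\cdots R_k)^*\omega$. So we
can also arrange that $\Kmin\cdot[\omega]\ge0$ if $p_g>0$, and that $[\omega]$ lies
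in the stated component if $p_g=0$.

Write $\s_\omega=\s_J\otimes M$ for a line bundle $M$. Then $K_\omega=K_X-2M$ and
$M\cdot E_i=0$. We claim that $M\cdot[\omega]\ge0$. If $p_g>0$, this holds because
(T) and (a) give $2M=(1-c)\Kmin$ modulo torsion, with $c\le1$.

If $p_g=0$, then $\omega$ and the K\"ahler forms define the same chamber. By (T),
$M$ has non-negative degree for every K\"ahler class. As $\Kmin$ is nef,
$M\cdot\Kmin\ge0$. The moduli space of $\s_\omega$ has dimension zero, so
$M^2=M\cdot K_X=M\cdot\Kmin\ge0$. Thus $M$ lies in the closure of the component
containing $[\omega]$, and the claim follows.

But $\s_J=\s_\omega\otimes M^{-1}$ has non-zero invariant. By (T) for $\omega$, the
bundle $M$ is trivial.

Finally let $p_g>0$. The structure $\s_\omega\otimes\Kmin$ arises from $\s_J$ by
conjugation and reflections, so its invariant is non-zero. The last statement now
follows from (T).
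\end{proof}

Write $\equiv$ for equality in $H^2(X,\R)$ modulo the span of the duals of
spherical classes. Every rational curve is $\equiv0$.

\begin{Lemma}\label{match}
Let $b_1>0$, and let $\omega$ be as in Lemma~\ref{normalise}. There are symplectic
forms $\omega_0$ and $\omega_1$ with $[\omega_0]\equiv[\omega_1]$, such that
$J_{\omega_0}$ is homotopic to $J$ and $\omega_1$ is a deformation of $\omega$. If
$p_g=0$, we can take $\omega_0$ to be K\"ahler and $\omega_1=\omega$.
\end{Lemma}

\begin{proof}
Let $a$ be the component of $[\omega]$ in $H^2(\Xmin,\R)$. Then $a\equiv[\omega]$
and $a^2>0$.

Suppose that $p_g=0$. Then $q=1$ and $\chi(\mathcal O_X)=0$, and Noether's formula
gives $b_2(\Xmin)=2$. Moreover $\Xmin$ is the quotient of a product of two curves
by a finite group acting on both factors \cite[Theorem VI.13]{Be}. The fibres of
the two resulting fibrations are nef and span the two boundary rays of the forward
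cone. So $a$ is a K\"ahler class on $\Xmin$, and $X$ has a K\"ahler class
$\equiv a$.

Suppose that $\Xmin$ is a torus. Then $a$ is represented by a constant form, which
is K\"ahler for a constant complex structure. The constant complex structures with
the given orientation form a connected family, and the blow-ups can be carried
along a path in this family. So a deformation of $J$ has a K\"ahler class
$\equiv a$, and we take $\omega_1=\omega$.

In the remaining cases $p_g>0$ and the Kodaira dimension is positive. A component
$C$ of the surface in (c) has $K_\omega\cdot C=C^2$, so its genus is $1+C^2$. The
components of negative square are therefore spheres. Inflating along all the
others deforms $\omega$ to a form of class $\equiv[\omega]+s\Kmin$, for any
$s\ge0$. It remains to find, for large $s$, a closed form which tames $J$ and has
class $\equiv[\omega]+s\Kmin$.

If $X$ is of general type, then $\Kmin$ is the pullback of an ample class on the
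canonical model, and all contracted curves are rational. So there is a K\"ahler
form $\omega_K$ with $[\omega_K]\equiv\Kmin$. For large $s$, the form
$\omega+s\omega_K$ tames $J$.

Otherwise there is an elliptic fibration $\pi\colon X\to B$, and $\Kmin$ is a
positive rational multiple of the fibre $F$. We use the construction of Thurston
and Gompf \cite[\S10.2]{GS}. By Lemma~\ref{normalise}, we can scale a K\"ahler form
$\omega_K$ so that $[\omega_K]\cdot F=[\omega]\cdot F$.

Each fibre has at most one irrational component. In each reducible fibre omit one
component, the irrational one if there is one. The remaining components are
rational, and they span a negative definite lattice by Zariski's lemma. Adding a
real combination of them, we find a class $c\equiv[\omega]-[\omega_K]$ which
vanishes on all of them. As $c\cdot F=0$, it vanishes on every component of every
fibre.

Let $\theta$ be a closed form representing $c$. Then $\theta=d\vartheta_l$ over the
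discs $U_l$ of a fine cover of $B$. Let $\{f_l\}$ be the pullback of a subordinate
partition of unity. The form
$$
 \theta'=\theta-d\sum f_l\vartheta_l=-\sum df_l\wedge\vartheta_l
$$
represents $c$ and vanishes on $\ker d\pi$. Let $\nu$ be an area form on $B$. On a
unit vector $v$, the number $\pi^*\nu(v,Jv)$ is positive unless $d\pi(v)=0$, and
in that case $(\omega_K+\theta')(v,Jv)>0$. By compactness,
$\omega_K+\theta'+s\pi^*\nu$ tames $J$ for all large $s$. Its class has the
required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Normalise $\omega$ by Lemma~\ref{normalise}. If $b_1=0$, apply
Theorem~\ref{compare} to a K\"ahler form and $\omega$. If $b_1>0$, apply it to the
forms of Lemma~\ref{match}. This is allowed because spherical classes lift to every
cover.
\end{proof}

\end{document}
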